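\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\begin{document}

\title{On the confinement of global minimizers of power-law interaction energies}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of a theorem of Carrillo, Chipot and Huang: minimizers of the $n$-particle repulsive-attractive power-law energy have diameter bounded independently of $n$, and their limits minimize the continuum energy. The bound comes from a single comparison, in which one particle is moved on top of another. The proof uses no derivatives and no convexity, covers all positive exponents, and gives an explicit constant.
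\end{abstract}

\section{Introduction}

Let $d\geq 1$ and $0<\alpha<\gamma$. To a probability measure $\mu$ on $\mathbb{R}^d$ we associate the energy
\[
E[\mu]=\frac12\int_{\mathbb{R}^d\times\mathbb{R}^d}W(x-y)\,d\mu(x)\,d\mu(y),
\qquad
W(z)=w(|z|)=\frac{|z|^\gamma}{\gamma}-\frac{|z|^\alpha}{\alpha}.
\]
The potential $W$ is even and continuous, vanishes at the origin and tends to $+\infty$ at infinity. Its least value is $w(1)<0$, so $E[\mu]$ is well defined in $\mathbb{R}\cup\{+\infty\}$. Moreover,
\begin{equation}\label{eq:R}
W(z)\leq 0\quad\Longleftrightarrow\quad |z|\leq R:=\left(\frac{\gamma}{\alpha}\right)^{\frac{1}{\gamma-\alpha}}.
\end{equation}

Minimizers of $E$ among configurations of $n$ equal point masses describe flocks in models of collective behaviour; see the review \cite{CR}. A basic question is whether they spread out as $n$ grows. Carrillo, Chipot and Huang \cite[Theorems 2.2 and 2.3]{CCH} proved that for $1\leq\alpha<\gamma$ they do not, and deduced by compactness that they approximate global minimizers of $E$. Their proof subtracts the force balance equations of two particles at maximal distance. It then applies monotonicity inequalities for the map $z\mapsto|z|^{\gamma-2}z$, one for $\gamma\geq2$ and another for $1<\gamma<2$.

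Existence of continuum minimizers is now known for much wider classes of potentials \cite{CCP,CFT,SST}, and particle approximations for general kernels are studied in \cite{CP,CPT}. In particular, Ca\~nizo and Patacchini \cite{CP} obtain a uniform diameter bound for a class that includes all $0<\alpha<\gamma$ and some singular potentials. They first prove an approximate Euler--Lagrange equation, which says that all particles feel nearly the same potential, and then carry out a discrete version of the diameter estimate of \cite{CCP}.

The result closest to our argument concerns the continuum problem. Carrillo, Figalli and Patacchini \cite[Lemma 2.6]{CFP}, working with mildly repulsive potentials, showed that $W(x-y)\leq0$ for all $x,y$ in the support of a global minimizer of $E$; see also \cite[Lemma 1]{KKLS}. The constant $R$ is theirs. Their inequality is a second variation condition: an arbitrarily small mass can be transferred between $x$ and $y$, so the first variation vanishes, and the second is a positive multiple of $-W(x-y)$. When all masses are fixed at $1/n$, such transfers are not allowed, and the potential need not be the same at different particles.

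Our objective is to prove the theorems of \cite{CCH} with no Euler--Lagrange equation, exact or approximate. The point is that the difference between the potentials at two particles need not be estimated, because its sign can be chosen by deciding which of the two to move. The move is the analogue of Zykov's symmetrization in extremal graph theory \cite{Z}, and relocating a particle in order to compare potentials is also the idea behind the Euler--Lagrange estimate of \cite{CP}. What we add is the observation that this one comparison already contains the diameter bound. For the limit $n\to\infty$, we replace the Wasserstein approximation of competitors in \cite{CCH} by a classical averaging argument from potential theory; see \cite[Section 4.2]{BHS} and \cite[Lemma 1.1]{Shu}.

Section 2 contains the complete proof, which relies on none of the results just quoted. Section 3 gives two examples that show the limits of the statements.

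\section{Existence and confinement of global minimizers}

For $n\geq2$ and $x=(x_1,\dots,x_n)\in(\mathbb{R}^d)^n$, put
\[
E_n(x)=\sum_{i\neq j}W(x_i-x_j),\qquad \mu_x=\frac1n\sum_{i=1}^n\delta_{x_i},
\]
where the first sum runs over ordered pairs. Since $W(0)=0$, we have $E_n(x)=2n^2E[\mu_x]$. As in \cite{CCH}, we minimize $E_n$ over all of $(\mathbb{R}^d)^n$, so particles may coincide.

\subsection{Minimizers: Discrete setting}

\begin{lem}
For every $n\geq2$, the energy $E_n$ has a global minimizer.
\end{lem}

\begin{proof}
By translation invariance we may fix $x_1=0$. Then $E_n(x)\geq W(x_i)+n^2w(1)$ for every $i$, so the continuous function $E_n$ tends to $+\infty$ as $\max_i|x_i|\to\infty$.
\end{proof}

The main result is the following. For $\alpha\geq1$ it is \cite[Theorem 2.2]{CCH}, with an explicit constant.

\begin{thm}\label{thm:diam}
Let $0<\alpha<\gamma$ and $n\geq2$. Every global minimizer of $E_n$ has diameter at most $R=(\gamma/\alpha)^{1/(\gamma-\alpha)}$.
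\end{thm}

\begin{proof}
Let $x$ be a global minimizer, fix $i\neq j$, and set
\[
A=\sum_{k\neq i,j}W(x_i-x_k),\qquad B=\sum_{k\neq i,j}W(x_j-x_k).
\]
Exchanging $i$ and $j$ if necessary, we may assume $A\leq B$. Let $x'$ be obtained from $x$ by moving the $j$-th particle to the position $x_i$. The sum of the terms of $E_n$ involving the index $j$ changes from $2B+2W(x_i-x_j)$ to $2A+2W(0)=2A$, and the other terms do not change. Hence
\[
0\leq E_n(x')-E_n(x)=2(A-B)-2W(x_i-x_j)\leq-2W(x_i-x_j),
\]
and \eqref{eq:R} gives $|x_i-x_j|\leq R$.
\end{proof}

\begin{rem}
By the mean value theorem, $\log R=\frac{\log\gamma-\log\alpha}{\gamma-\alpha}<\frac1\alpha$. Thus, throughout the range $1\leq\alpha<\gamma$ and in every dimension, minimizers have diameter less than $e$. The uniform bounds in \cite{CCH} are at least $2^{1/(\gamma-\alpha)}$, which blows up as $\gamma\downarrow\alpha$. On the other hand, the computation in \cite{CCH} uses only stationarity, whereas ours uses minimality.
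\end{rem}

\subsection{Minimizers: General measures}

We now recover \cite[Theorem 2.3]{CCH}. The convergence there comes from compactness and has to be understood along subsequences; Section~\ref{sec:sub} shows that this cannot be avoided.

\begin{thm}\label{thm:conv}
Let $0<\alpha<\gamma$. For each $n\geq2$, let $x^n$ be a global minimizer of $E_n$ with zero center of mass, and let $\mu^n=\mu_{x^n}$. Then every subsequence of $(\mu^n)$ has a weakly convergent subsequence. Every such limit $\mu^*$ is supported in $\overline{B}(0,R)$ and minimizes $E$ among all probability measures on $\mathbb{R}^d$, in particular among those with finite moment of order $\gamma$.
\end{thm}

\begin{proof}
Theorem~\ref{thm:diam} gives $|x_i^n|=|\frac1n\sum_j(x_i^n-x_j^n)|\leq R$. So the $\mu^n$ belong to the set of probability measures on $\overline{B}(0,R)$, which is sequentially compact for weak convergence. If $\mu^{n_k}\rightharpoonup\mu^*$, then $\mu^{n_k}\otimes\mu^{n_k}\rightharpoonup\mu^*\otimes\mu^*$ on $\overline{B}(0,R)^2$, and so $E[\mu^{n_k}]\to E[\mu^*]$ because $W$ is continuous.

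Let $\nu$ be any probability measure on $\mathbb{R}^d$. Integrate the inequality $E_n(x^n)\leq E_n(y)$ with respect to $d\nu(y_1)\cdots d\nu(y_n)$. Each of the $n(n-1)$ terms of $E_n(y)$ contributes $2E[\nu]$, so after dividing by $2n^2$ we get
\begin{equation}\label{eq:avg}
E[\mu^n]\leq\Big(1-\frac1n\Big)E[\nu].
\end{equation}
Letting $n=n_k\to\infty$ gives $E[\mu^*]\leq E[\nu]$.
\end{proof}

\begin{rem}
For probability measures on a fixed compact set, weak convergence is equivalent to convergence in the Wasserstein distance $d_p$, for any $1\leq p<\infty$ \cite[Theorem 7.12]{V}. The convergence therefore also holds in the distance $d_\gamma$ used in \cite{CCH}. Every limit has zero center of mass, so the whole sequence converges whenever the minimizer of $E$ is unique up to translation. The energies always converge, since \eqref{eq:avg} with $\nu=\mu^*$ gives
\[
\min E\leq E[\mu^n]\leq\Big(1-\frac1n\Big)\min E.
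\]
\end{rem}

\section{Further remarks on two explicit cases}

\subsection{Sharpness of the diameter bound}

Take $d=1$, $\gamma=2$ and $\alpha=1$, a case solved in \cite[Section 3]{CCH}. If $x_1\leq\dots\leq x_n$ and $\sum_kx_k=0$, then
\[
E_n(x)=\sum_{k=1}^n\big(nx_k^2-2(2k-n-1)x_k\big).
\]
Minimizing term by term gives $x_k=(2k-n-1)/n$, which is indeed ordered and centered. This minimizer has diameter $2-2/n$, while $R=2$. For these exponents, $R$ is thus the best bound independent of $n$.

\subsection{Necessity of subsequences}\label{sec:sub}

Take $d=2$, $\gamma=4$ and $\alpha=2$, a case whose continuum minimizers were classified by Davies, Lim and McCann \cite{DLM}. Identify $\mathbb{R}^2$ with $\mathbb{C}$. If $\mu$ has compact support and zero center of mass, expanding the powers in $W$ gives
\[
4E[\mu]+\frac13=\int\Big(|z|^2-\frac13\Big)^2d\mu
+2\Big(\int|z|^2\,d\mu-\frac13\Big)^2+\Big|\int z^2\,d\mu\Big|^2.
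\]
The right-hand side is nonnegative. It vanishes when $\mu$ is uniform on the vertices of a regular $m$-gon, $m\geq3$, inscribed in the circle $|z|^2=1/3$. Hence for $n\geq3$ the regular $n$-gon in this circle minimizes $E_n$. If $3$ divides $n$, so does a fixed inscribed equilateral triangle with $n/3$ particles at each vertex.

Choose the triangle when $3$ divides $n$, and the $n$-gon otherwise. The resulting sequence $(\mu^n)$ has two limit points: a measure with three atoms, and the uniform measure on the circle. So the whole sequence in Theorem~\ref{thm:conv} need not converge, even up to isometries.

\end{document}
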